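\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsfonts}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\Fq}{\mathbb F_q}
\newcommand{\QQ}{\bar{\mathbb Q}_\ell}
\newcommand{\Z}{\mathbb Z}
\newcommand{\AAA}{\mathbb A}
\newcommand{\PP}{\mathbb P}
\newcommand{\GG}{\mathbb G}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title[Moment zeta functions from the first moment]{Moment Zeta Functions of the Mirror Dwork Family from the First Moment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

Fix an integer $n\geq 2$ and a finite field $\Fq$ of characteristic $p$. The fibres $X_\lambda=f^{-1}(\lambda)$ of
$$
f:\GG_m^n\to\AAA^1,\qquad f=x_1+\cdots+x_n+\frac1{x_1\cdots x_n},
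$$
are toric Calabi-Yau hypersurfaces. Each is an open subset of a finite quotient of the Dwork hypersurface
$$
W_\lambda:\ x_0^{n+1}+\cdots+x_n^{n+1}=\lambda x_0\cdots x_n
$$
in $\PP^n$. For $d\geq1$, the $d$-th moments of the family and their zeta function are
$$
N_d(k)=\sum_{\lambda\in\mathbb F_{q^k}}\#X_\lambda(\mathbb F_{q^{dk}}),\qquad
Z_d(T)=\exp\Big(\sum_{k\geq1}N_d(k)\frac{T^k}k\Big).
$$

Zeta functions of this kind come from Wan's work \cite{W1} on Dwork's unit root conjecture; see Fu and Wan \cite{FW} for the general theory. For the present family, Rojas-Le\'on and Wan \cite[Theorem 1.1]{RW} found the purity decomposition of $Z_d(T)$ whenever $p\nmid n+1$. We give a simpler proof of their theorem under the same hypothesis. Their explicit formulas contain errors, so the theorem is false as printed in the arXiv version of \cite{RW}, and we prove it in corrected form.

Put $w=d(n-1)$. Let $C(T)=\prod_o(1-T^{\#o})$, where $o$ runs over the orbits of multiplication by $q$ on $\Z/(n+1)\Z$. Thus $C(T)=(1-T)^{n+1}$ if $q\equiv1\pmod{n+1}$. For even $n$, let $\epsilon$ be the Jacobi symbol $(\frac q{n+1})$.

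\begin{thm}\label{main}
Let $p\nmid n+1$ and $d\geq1$. Then $Z_d(T)^{(-1)^{n-1}}=P_d(T)Q_d(T)$, with
\begin{align*}
P_d(T)&=\prod_{b=0}^{\min(n,d)}P_{d-b,b}(T)^{(-1)^{b-1}(b-1)},\\
Q_d(T)&=A_d(T)\prod_{i=0}^{\lfloor n/2\rfloor-1}\frac{1-q^{di}T}{1-q^{di+1}T}\ \prod_{i=0}^{n-1}(1-q^{di+1}T)^{(-1)^{i+1}\binom n{i+1}}.
\end{align*}
The polynomials $P_{d-b,b}(T)$ lie in $1+T\Z[T]$, are pure of weight $w+1$, and have the degrees listed in Theorem \ref{degree}. The factor $A_d(T)$ equals
$$
\begin{cases}
1-q^{\lceil w/2\rceil}T&\text{if $d=1$, or $n$ and $d$ are odd},\\[4pt]
\dfrac{C(q^{w/2}T)}{1-q^{w/2+1}T}&\text{if $n$ is odd and $d$ is even},\\[10pt]
\dfrac{(1-q^{w/2}T)(1-q^{w/2+1}T)}{C(q^{d(n-2)/2+1}T)}&\text{if $n$ and $d$ are even and $d\leq n$},\\[10pt]
C(\epsilon^dq^{d(n-2)/2+1}T)^{-1}&\text{otherwise}.
\end{cases}
$$
\end{thm}

The factor $P_d(T)$ is the same as in \cite{RW}. The corrections affect $A_d(T)$ and one binomial coefficient in the degrees. Reading off the zeros and poles gives the following estimate.

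\begin{cor}
Let $p\nmid n+1$ and $d\geq2$, and let $D$ be the number of zeros and poles of $P_d(T)$, with multiplicity. Put $\theta=1$ in the second and third cases above, and $\theta=0$ in the others. Then, with $Q=q^k$,
$$
\Big|N_d(k)-\frac{(Q^d-1)^n-(-1)^n}{Q^{d-1}}-\theta Q^{\frac w2+1}\Big|\leq DQ^{\frac{w+1}2}+(2n+2)Q^{\frac w2}.
$$
\end{cor}

The main work is to find the monodromy of the sheaf $\cF$ that carries the varying part of the cohomology of $X_\lambda$. Rojas-Le\'on and Wan realize $\cF$ as the Fourier transform of a pulled-back Kloosterman sheaf. They then use the local structure of Kloosterman sheaves, Laumon's local Fourier transform, and a classification of the Lie algebras normalized by a pseudo-reflection. Katz \cite{K2} works with hypergeometric sheaves. Over $\mathbb C$, Harris, Shepherd-Barron and Taylor \cite{HST} use the Picard-Fuchs equation and the theorem of Beukers and Heckman \cite{BH}.

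We need none of these tools. Beyond the basic formalism of $\ell$-adic cohomology, our inputs are Deligne's theory of weights, the Picard-Lefschetz formula, and the first fundamental theorem of invariant theory. The starting point is the obvious value of the first moment,
$$
N_1(k)=(q^k-1)^n.
$$
It says that the Frobenius traces of $\cF$ on the affine line add up to $-1$. Since $\cF$ has weight $n-1$, this term of weight zero can only come from the point at infinity, where it forces a Jordan block of size $n$. Moving one vanishing cycle by the resulting unipotent group then produces the whole symplectic or orthogonal Lie algebra.

Several ingredients are borrowed. The invariant part of the cohomology of $W_\lambda$, and the use of the Picard-Lefschetz formula on it, appear in \cite{HST} and \cite{K2}; that formula is also suggested in the proof of \cite[Proposition 2.6]{RW}. The first moment is used in \cite[Proposition 2.8]{RW} to find the Frobenius eigenvalues at infinity after the monodromy is known, and we reverse this order. Deducing local monodromy from a small cohomology group, and Jordan blocks from weights, goes back to the work of Deligne \cite[\S7]{D3} and Katz \cite[Chapter 7]{K1} on Kloosterman sums. Our Lie algebra argument is a variant of those of Kazhdan-Margulis and Deligne for Lefschetz pencils \cite[\S5]{D1}, \cite[\S4.4]{D2}. The reduction to symmetric and alternating powers is from \cite{W1}, and the calculation of the factor at infinity follows the proof of \cite[Corollary 3.11]{RW}.

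Section 2 constructs $\cF$ and finds its monodromy. Section 3 proves Theorem \ref{main}. Section 4, which is not needed for the proof, lists the corrections and gives a counterexample to the earlier formulas.

\section{The monodromy via weights}

From now on $m=n+1$ is prime to $p$. Cohomology is taken over $\bar{\mathbb F}_q$, with coefficients in $\QQ$ for a prime $\ell\neq p$. We write $F$ for the geometric Frobenius, and $I_x$ and $F_x$ for an inertia group and a geometric Frobenius element at $x\in\PP^1$. Put
$$
S=\{m\zeta:\zeta^m=1\},\qquad U=\AAA^1-S,\qquad \nu(q)=\frac{(q-1)^n-(-1)^n}q,
$$
and let $j:U\to\PP^1$ be the inclusion.

The finite \'etale group scheme $\Gamma=\{(\zeta_i)\in\mu_m^{n+1}:\prod\zeta_i=1\}/\mu_m$ acts diagonally on the Dwork family $\pi:W\to\AAA^1$. The invariants $y_i=x_i^m$ and $z=x_0\cdots x_n$ identify $W_\lambda/\Gamma$ with
$$
Y_\lambda:\quad y_0+\cdots+y_n=\lambda z,\qquad y_0\cdots y_n=z^m
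$$
in $\PP^{n+1}$. So $H^*(Y_\lambda)=H^*(W_\lambda)^\Gamma$, and the open set $z\neq0$ of $Y_\lambda$ is $X_\lambda$.

A singular point of $W_\lambda$ satisfies $mx_i^m=\lambda z$ for all $i$, and hence $z\neq0$. On the locus $z\neq0$, the map $\pi$ is a $\Gamma$-torsor over $\GG_m^n$ followed by $f$. The critical points of $f$ are the points $(\zeta,\ldots,\zeta)$ with $\zeta^m=1$, and
\begin{equation}\label{morse}
f(\zeta(1+u_1),\ldots,\zeta(1+u_n))=m\zeta+\zeta\sum_{i\leq k}u_iu_k+\cdots.
\end{equation}
The Hessian of $\sum_{i\leq k}u_iu_k$ has determinant $m$. Thus $\pi$ is smooth over $U$, and over each $t\in S$ its critical points are non-degenerate and form one free $\Gamma$-orbit.

On $U$, let $\cF$ be the orthogonal complement of the image of $H^{n-1}(\PP^n)$ in $(R^{n-1}\pi_*\QQ)^\Gamma$, and let $V$ be its geometric generic fibre. The sheaf $\cF$ is smooth and pure of weight $n-1$. Cup product gives a non-degenerate pairing $\ip{\ }{\ }:V\times V\to\QQ(1-n)$, alternating for even $n$ and symmetric for odd $n$. The construction commutes with extension of $\Fq$, so every statement below also applies over $\mathbb F_{q^k}$.

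\begin{thm}\label{mono}
The sheaf $\cF$ is tame of rank $n$ and has the following properties.
\begin{enumerate}
\item[(a)] For $\lambda\in\Fq$ and $d\geq1$,
$$\#X_\lambda(\mathbb F_{q^d})=\nu(q^d)+(-1)^{n-1}\Tr(F_\lambda^d|V^{I_\lambda}).$$
\item[(b)] For $t\in S$, the space $V^{I_t}$ is a hyperplane. If $n$ is odd, the image of $I_t$ is generated by a reflection. If $n$ is even, $I_t$ acts unipotently, and for $t\in\Fq$ the element $F_t$ acts on $V/V^{I_t}$ by $\epsilon q^{n/2}$.
\item[(c)] The group $I_\infty$ acts unipotently, and the eigenvalues of $F_\infty$ on $V$ are $1,q,\ldots,q^{n-1}$.
\item[(d)] The Zariski closure $G$ of the geometric monodromy is $Sp(V)$ for even $n$ and $O(V)$ for odd $n$.
\end{enumerate}
\end{thm}

We first state the two general results used in the proof.

\medskip\noindent{\bf Weights} \cite[1.7.2, 1.8.4, 3.2.3]{D2}. Let $\cG$ be smooth on $U$ and pure of weight $r$, with geometric generic fibre $M$. Then $H^i(\PP^1,j_*\cG)$ is pure of weight $r+i$. For $x\in\PP^1(\Fq)$, an open subgroup of $I_x$ acts on $M$ by $\sigma\mapsto\exp(t_\ell(\sigma)N)$, where $t_\ell$ is the $\ell$-adic tame character. The operator $N$ is nilpotent, commutes with $I_x$, and satisfies $NF_x=qF_xN$. Finally, $M=\bigoplus_{i\in\Z}M_i$, where $M_i$ is the sum of the generalized eigenspaces of $F_x$ of weight $i$, and
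\begin{equation}\label{wm}
N^i:M_{r+i}\to M_{r-i}\quad\text{is bijective for all }i\geq0.
\end{equation}

\medskip\noindent{\bf Picard-Lefschetz} \cite[XV, 2.2 and 3.1--3.4]{SGA}. Consider a proper map from a smooth $n$-fold $W$ to a smooth curve, with only non-degenerate critical points $x$ over $t$. The specialization $H^i(W_t)\to H^i(W_{\bar\eta})$ is bijective for $i\neq n-1,n$, and there is a natural exact sequence
\begin{multline*}
0\to H^{n-1}(W_t)\to H^{n-1}(W_{\bar\eta})\to\bigoplus_x\Phi(x)\\
\to H^n(W_t)\to H^n(W_{\bar\eta})\to0.
\end{multline*}
Each $\Phi(x)$ is a line that depends only on an \'etale neighbourhood of $x$. The map to $\Phi(x)$ is pairing with a vanishing cycle $\xi_x$, which is canonical up to sign. An element $\sigma\in I_t$ acts on $H^{n-1}(W_{\bar\eta})$ by
$$v\mapsto v+c(\sigma)\sum_x\ip v{\xi_x}\xi_x,$$
where the function $c$ is not identically zero and vanishes on wild inertia. If $x$ is $\Fq$-rational, $F_t$ acts on $\Phi(x)$ by $\pm q^{\lfloor n/2\rfloor}$. For even $n$, the sign is $+$ exactly when the two rulings of the tangent quadric at $x$ are defined over $\Fq$.

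\begin{prop}\label{finite}
For each $t\in S$ there is a vector $\xi\in V$ such that $V^{I_t}=\xi^\perp$ and $I_t$ acts tamely, by maps of the form $v\mapsto v+c\ip v\xi\xi$. There is a Frobenius-equivariant exact sequence
$$0\to V^{I_t}\to V\to\Phi_t\to E_t\to0,$$
in which $\Phi_t$ is a line of weight at least $n-1$. If $n$ is even and $t\in\Fq$, then $F_t$ acts on $\Phi_t$ by $\epsilon q^{n/2}$. Setting $E_\lambda=0$ for $\lambda\in U$, we have for every $\lambda\in\Fq$
\begin{equation}\label{count}
\#X_\lambda(\Fq)=\nu(q)+(-1)^{n-1}\big(\Tr(F_\lambda|V^{I_\lambda})-\Tr(F_\lambda|E_\lambda)\big).
\end{equation}
\end{prop}

\begin{proof}
Take $\Gamma$-invariants in the Picard-Lefschetz sequence. Put $\Phi_t=(\bigoplus_x\Phi(x))^\Gamma$, and put $\xi=\sum_{\gamma\in\Gamma}\gamma\xi_x$ for one critical point $x$ over $t$. If $v$ is $\Gamma$-invariant, then $\ip v{\gamma\xi_x}=\ip v\xi/\#\Gamma$ for all $\gamma$, which gives the action of $I_t$. Classes from $\PP^n$ extend to $W_t$, so they are orthogonal to $\xi$. Hence $\xi\in V$, and we obtain the stated sequence.

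Since $W\to W/\Gamma$ is a torsor near the critical points, $\Phi_t$ is the line attached to the critical point (\ref{morse}) of $f$. For even $n$, the rulings of $\sum_{i\leq k}u_iu_k=0$ form an \'etale double cover of $\mathrm{Spec}\,\Z[1/m]$. Its generic fibre is obtained by adjoining a square root of the signed discriminant $(-1)^{n/2}m$. By quadratic reciprocity, with its supplement for $p=2$, the sign is $\epsilon$.

By weak Lefschetz, duality and the Picard-Lefschetz sequence, $H^*(Y_\lambda)$ is made up of the powers of the hyperplane class, $V^{I_\lambda}$ in degree $n-1$, and $E_\lambda$ in degree $n$. The hyperplane classes contribute $\#\PP^{n-1}(\Fq)$ to the trace formula. The boundary $Y_\lambda-X_\lambda$ consists of the points of $\{\sum y_i=0\}\cong\PP^{n-1}$ with some $y_i=0$. There are $\#\PP^{n-1}(\Fq)-\nu(q)$ of these, and subtraction gives (\ref{count}).
\end{proof}

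\begin{prop}\label{rank}
The dimension of $V$ is $n$.
\end{prop}

\begin{proof}
This is the classical count at $0\in U$. We may assume that $m$ divides $q-1$. Choose a non-trivial additive character $\psi$, and put $g(\chi)=-\sum_{y\neq0}\chi(y)\psi(y)$. Then
\begin{align*}
q\,\#X_0(\Fq)-(q-1)^n&=\sum_{u\neq0}\ \sum_{y_0\cdots y_n=u^m}\psi(y_0+\cdots+y_n)\\
&=(-1)^m\sum_{\chi^m=1}g(\chi)^m.
\end{align*}
By (\ref{count}), $\Tr(F_0|V)$ is the sum of the $n$ non-zero numbers $g(\chi)^m/q$ with $\chi^m=1$ and $\chi\neq1$. By the Hasse-Davenport relation, $\Tr(F_0^k|V)$ is the sum of their $k$-th powers for all $k\geq1$. So these numbers are the eigenvalues of $F_0$.
\end{proof}

For the rest of this section, $N$ is the nilpotent operator on $V$ at infinity.

\begin{prop}\label{infinity}
The operator $N$ has a single Jordan block, $F_\infty$ acts trivially on $\ker N$, and Theorem \ref{mono}{\rm(c)} holds.
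\end{prop}

\begin{proof}
Sum (\ref{count}) over $\lambda\in\Fq$. The left side becomes $(q-1)^n=q\nu(q)+(-1)^n$, so
\begin{equation}\label{first}
\sum_{\lambda\in\Fq}\big(\Tr(F_\lambda|V^{I_\lambda})-\Tr(F_\lambda|E_\lambda)\big)=-1.
\end{equation}
Apply this over $\mathbb F_{q^k}$, and put $E=\bigoplus_{t\in S}E_t$. The trace formula on $\PP^1$ gives, for every $k\geq1$,
$$
\Tr(F_\infty^k|V^{I_\infty})=1+\sum_{i=0}^2(-1)^i\Tr(F^k|H^i(\PP^1,j_*\cF))-\Tr(F^k|E).
$$
The eigenvalues on $H^i$ and $E$ have weight at least $n-1>0$, so none of them cancels the term $1$. Therefore $1$ is an eigenvalue of $F_\infty$ on $V^{I_\infty}$.

It follows that $V_0\neq0$, and so $N^{n-1}\neq0$ by (\ref{wm}). As $\dim V=n$, there is a single Jordan block, and the line $\ker N$ equals its non-zero subspace $V^{I_\infty}$. Every element of $I_\infty$ commutes with $N$, and is thus a polynomial in $N$. It fixes $\ker N$, so it is unipotent. The relation $NF_\infty=qF_\infty N$ shows that $F_\infty$ acts on $\ker N^{i+1}/\ker N^i$ by $q^i$.
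\end{proof}

\begin{prop}\label{moved}
The sheaf $\cF$ is tame, and Theorem \ref{mono}{\rm(a)} and {\rm(b)} hold. Moreover, $G$ contains a map $s:v\mapsto v+c\ip v\xi\xi$ that acts non-trivially on $\ker N$.
\end{prop}

\begin{proof}
Tameness holds on $S$ by Proposition \ref{finite}, and at infinity by unipotence. The affine line over $\bar{\mathbb F}_q$ has no non-trivial connected \'etale cover that is tame at infinity. Hence the conjugates of the $I_t$, $t\in S$, topologically generate the geometric monodromy. They cannot all act trivially on $\ker N$, because $\ker N$ has weight $0$ while $H^0(\PP^1,j_*\cF)$ has weight $n-1$. This gives $s$.

In particular some $I_t$ acts non-trivially. The automorphisms $(x_0,\lambda)\mapsto(\zeta^{-1}x_0,\zeta\lambda)$ of $W$, for $\zeta\in\mu_m$, commute with $\Gamma$ and permute $S$ transitively, so every $I_t$ does. Thus $V\to\Phi_t$ is onto and $E_t=0$, and (\ref{count}) over $\mathbb F_{q^d}$ is (a). For (b), it remains to consider an isometry $v\mapsto v+c\ip v\xi\xi$ other than the identity. If the pairing is alternating, it is unipotent. If the pairing is symmetric, then $c\ip\xi\xi=-2$ and it is the reflection in $\xi^\perp$.
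\end{proof}

\begin{prop}
The group $G$ is the full isometry group of $V$.
\end{prop}

\begin{proof}
The Lie algebra of the isometry group is spanned by the operators
$$v\cdot v':x\mapsto\ip xv v'+(-1)^n\ip x{v'}v\qquad(v,v'\in V).$$
We show that they all lie in $\mathfrak g=\mathrm{Lie}\,G$. Take $s$, $c$ and $\xi$ from Proposition \ref{moved}. For $u\in\QQ$ we have $e^{uN}\in G$, and we put
$$\xi_u=e^{uN}\xi,\qquad s_u=e^{uN}se^{-uN}\in G,\qquad h(u)=c\ip\xi{\xi_u}.$$
The vector $\xi$ is not in $(\ker N)^\perp=\mathrm{im}\,N$. So $\xi,N\xi,\ldots,N^{n-1}\xi$ is a basis of $V$, and $\ip\xi{N^{n-1}\xi}\neq0$. Consequently the $\xi_u$ for any $n$ distinct values of $u$ span $V$, and the polynomial $h$ is not constant.

Let $u$ be one of the infinitely many values for which $h(u)$ is an integer $\geq3$. We claim that $\xi\cdot\xi_u\in\mathfrak g$. If $n$ is even, $\log s$ and $\log s_u$ are non-zero multiples of $\xi\cdot\xi$ and $\xi_u\cdot\xi_u$, and
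$$[\xi\cdot\xi,\ \xi_u\cdot\xi_u]=-4\ip\xi{\xi_u}\,\xi\cdot\xi_u.$$
If $n$ is odd, $\xi$ and $\xi_u$ have Gram determinant $(4-h(u)^2)/c^2\neq0$, so they span a non-degenerate plane $\Pi$. The product $ss_u$ is trivial on $\Pi^\perp$, and on $\Pi$ it is a rotation of trace $h(u)^2-2\geq7$. It therefore has infinite order. So $G$ contains the one-dimensional torus $SO(\Pi)$, whose Lie algebra is spanned by $\xi\cdot\xi_u$. This proves the claim.

By linearity $\xi\cdot V\subset\mathfrak g$. Conjugation by $e^{uN}$ gives $\xi_u\cdot V\subset\mathfrak g$ for all $u$, and hence $V\cdot V\subset\mathfrak g$. Thus $G$ contains $Sp(V)$ or $SO(V)$. In the second case it also contains the reflection $s$.
\end{proof}

This completes the proof of Theorem \ref{mono}.

\section{$L$-functions of the powers of $\cF$}

For $a\geq0$ and $0\leq b\leq n$, let $\cG_{a,b}$ be the sheaf on $U$ attached to $V_{a,b}=\Sym^aV\otimes\wedge^bV$. It is tame and pure of weight $w=(a+b)(n-1)$. Define
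$$P_{a,b}(T)=\det(1-TF|H^1(\PP^1,j_*\cG_{a,b})).$$
We begin with the global and local invariants of $V_{a,b}$.

\begin{prop}\label{invariants}
The groups $H^0(\PP^1,j_*\cG_{a,b})$ and $H^2(\PP^1,j_*\cG_{a,b})$ both have dimension
$$
\delta_{a,b}=\begin{cases}
1&\text{if $n$ is even, $a+b$ is even and $a\leq1$},\\
1&\text{if $n$ is odd, $a+b$ is even and $b\leq1$},\\
0&\text{otherwise}.
\end{cases}
$$
Frobenius acts on them by $q^{w/2}$ and $q^{w/2+1}$, respectively.
\end{prop}

\begin{proof}
By duality it is enough to treat $H^0=V_{a,b}^G$. Let $\omega\in V\otimes V$ be the tensor dual to the pairing; Frobenius multiplies it by $q^{n-1}$. The first fundamental theorem for $Sp(V)$ and $O(V)$ \cite[\S5.3]{GW} says that the invariant tensors are spanned by the tensor powers of $\omega$ with their factors permuted. Since $V_{a,b}$ is a direct summand of $V^{\otimes(a+b)}$, the algebra $(\Sym\,V\otimes\wedge V)^G$ is generated by the images $\omega_{2,0}$, $\omega_{1,1}$, $\omega_{0,2}$ of $\omega$ in the three bidegrees. Here $\omega_{1,1}^2=0$. For odd $n$ we have $\omega_{0,2}=0$, and the non-zero monomials are $\omega_{2,0}^i$ and $\omega_{2,0}^i\omega_{1,1}$. For even $n$ we have $\omega_{2,0}=0$, and the non-zero monomials are $\omega_{0,2}^i$ with $2i\leq n$ and $\omega_{0,2}^i\omega_{1,1}$ with $2i<n$.
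\end{proof}

\begin{lem}\label{local}
Let $M=V_{a,b}$ and $x\in\PP^1(\Fq)$. Then $M^{I_x}\subset M_{\leq w}$. If $I_x$ acts unipotently, then $\dim M^{I_x}=\dim M_w+\dim M_{w-1}$ and
$$\Tr(F_x|M^{I_x})=\Tr(F_x|M_{\leq w})-q\,\Tr(F_x|M_{\leq w-2}).$$
\end{lem}

\begin{proof}
By (\ref{wm}), the operator $N$ at $x$ is injective on $M_i$ for $i>w$, and its image contains $M_i$ for $i<w$. So the sequence
$$0\to\ker N\to M_{\leq w}\xrightarrow{N}M_{\leq w-2}(-1)\to0$$
is exact. Also $M^{I_x}\subset\ker N$, with equality in the unipotent case.
\end{proof}

\begin{thm}\label{degree}
The polynomial $P_{a,b}(T)$ lies in $1+T\Z[T]$ and is pure of weight $w+1$. Its degree is
$$n\binom{n+a-1}a\binom nb+2\delta_{a,b}-B_{a,b}-(n+1)D_{a,b}.$$
Here $B_{a,b}$ is the coefficient of $x^{\lfloor w/2\rfloor}y^az^b$ in $\prod_{i=0}^{n-1}\frac{1+x^iz}{1-x^iy}$, and $D_{a,b}$ is the coefficient of $y^az^b$ in
$$
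\frac{(1+z)^{n-2}(1+z+yz+z^2)}{(1-y)^{n-1}}\quad\text{or}\quad
\frac{(1+z)^{n-1}(1+yz)}{(1-y)^{n-1}(1-y^2)},
$$
according as $n$ is even or odd.
\end{thm}

\begin{proof}
Purity is part of Deligne's theorem. By Theorem \ref{mono}(a) and the integrality of the zeta functions of the fibres, the Frobenius polynomials of $\cF$ at closed points of $U$ have integer coefficients. The same then holds for $\cG_{a,b}$, so the rational function $L(U,\cG_{a,b},T)$ lies in $1+T\Z[[T]]$. By Fatou's lemma, it is a quotient of coprime polynomials in $1+T\Z[T]$. It differs from $P_{a,b}(T)$ by the factors from $H^0$ and $H^2$, of weights $w$ and $w+2$, and by the local factors on $S\cup\{\infty\}$, of weights at most $w$. So $P_{a,b}(T)$ is the part of weight $w+1$ of the numerator. Its reciprocal roots are thus a Galois-stable multiset of algebraic integers, which proves integrality.

Since $\cG_{a,b}$ is tame and $\chi(U)=-n$, the Euler-Poincar\'e formula reads
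$$2\delta_{a,b}-\deg P_{a,b}=-n\dim V_{a,b}+\dim V_{a,b}^{I_\infty}+\sum_{t\in S}\dim V_{a,b}^{I_t}.$$
To find these dimensions we may assume $S\subset\Fq$. By Lemma \ref{local} and Theorem \ref{mono}(c), $\dim V_{a,b}^{I_\infty}$ is the multiplicity of the eigenvalue $q^{\lfloor w/2\rfloor}$ of $F_\infty$ on $V_{a,b}$, which is $B_{a,b}$.

Let $t\in S$. For odd $n$, averaging traces over the identity and the reflection gives
$$\sum_{a,b}\dim V_{a,b}^{I_t}\,y^az^b=\frac12\Big(\frac{1+z}{1-y}+\frac{1-z}{1+y}\Big)\Big(\frac{1+z}{1-y}\Big)^{n-1},$$
as required. For even $n$, the operator $N$ at $t$ has rank one on $V$. By (\ref{wm}), $V$ has a basis consisting of a vector $v_-$ of weight $n-2$, a vector $v_+$ of weight $n$, and $n-2$ vectors of weight $n-1$. By Lemma \ref{local}, we must count the basis monomials of $V_{a,b}$ in which $v_-$ occurs as often as $v_+$, or once more. Among monomials in $v_\pm$ alone, those with exterior part $1$, $v_-$, $v_+$, $v_-\wedge v_+$ contribute $1$, $z$, $yz$, $z^2$ respectively, each divided by $1-y$. Every other basis vector contributes a factor $(1+z)/(1-y)$.
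\end{proof}

We now pass to the $d$-th moment. Put $w=d(n-1)$ and $c_b=(-1)^{b-1}(b-1)$. Sums over $b$ run from $0$ to $\min(n,d)$. For every endomorphism $g$ of $V$,
\begin{equation}\label{newton}
\Tr(g^d|V)=\sum_bc_b\Tr(g|V_{d-b,b}).
\end{equation}
Indeed, with $R(y)=\det(1-yg)$, both sides are the coefficient of $y^d$ in $(R-yR')/R$. For $x\in\PP^1(\Fq)$ set
$$\tau(x)=\sum_bc_b\Tr(F_x|V_{d-b,b}^{I_x}).$$
On $U$ this is $\Tr(F_x^d|V)$. At the remaining points it is as follows.

\begin{prop}\label{bad}
Let $d\geq2$. Then
$$\tau(\infty)=\frac{1-(-1)^n}2\,q^{w/2}+(1-q)\sum_{i=0}^{\lfloor n/2\rfloor-1}q^{di}.$$
For $t\in S(\Fq)$ we have $\Tr(F_t^d|V^{I_t})=\tau(t)+\kappa$, where
$$\kappa=\begin{cases}\epsilon^dq^{d(n-2)/2+1}&\text{if $n$ is even},\\ -\frac{1+(-1)^d}2\,q^{w/2}&\text{if $n$ is odd}.\end{cases}$$
\end{prop}

\begin{proof}
Apply (\ref{newton}) to all powers of $F_x$. It shows that the eigenvalues of $F_x$ on the $V_{d-b,b}$, counted $c_b$ times, cancel down to the $d$-th powers of its eigenvalues on $V$. Since $d\geq2$, an integer $i$ satisfies $di\leq w-2$ exactly when $i\leq n-2$. So whenever $I_x$ is unipotent, Lemma \ref{local} gives
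$$\tau(x)=\Tr(F_x^d|V_{\leq n-1})-q\,\Tr(F_x^d|V_{\leq n-2}).$$
With Theorem \ref{mono}(c), this is the formula at infinity. It also settles $t\in S(\Fq)$ for even $n$. There $V_{\leq n-1}=V^{I_t}$, and $V_{\leq n-2}=NV$ is a line with eigenvalue $\epsilon q^{n/2-1}$.

For odd $n$, let $s$ be the reflection that generates the image of $I_t$. The element $F_t$ preserves the decomposition $V=V^{I_t}\oplus\QQ\xi$ and multiplies the pairing by $q^{n-1}$. Hence $F_t\xi=\pm q^{(n-1)/2}\xi$, and (\ref{newton}) gives
\begin{align*}
\tau(t)&=\tfrac12\big(\Tr(F_t^d|V)+\Tr((F_ts)^d|V)\big)\\
&=\Tr(F_t^d|V^{I_t})+\tfrac{1+(-1)^d}2\,q^{w/2}.\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The assertions about $P_{d-b,b}(T)$ are Theorem \ref{degree}. By Theorem \ref{mono}(a) and the binomial expansion of $q\nu(q^d)$,
\begin{equation}\label{moment}
(-1)^{n-1}N_d(1)=\sum_{i=0}^{n-1}(-1)^i\binom n{i+1}q^{di+1}+\sum_{\lambda\in\Fq}\Tr(F_\lambda^d|V^{I_\lambda}).
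\end{equation}
The same formula over $\mathbb F_{q^k}$ gives $(-1)^{n-1}N_d(k)$. In it, a term $-\alpha^k$ contributes the factor $1-\alpha T$ to $Z_d(T)^{(-1)^{n-1}}$, and a term $-\alpha^k\#S(\mathbb F_{q^k})$ contributes $C(\alpha T)$. The first sum in (\ref{moment}) therefore gives the last product in $Q_d(T)$.

If $d=1$, the second sum is $-1$ by (\ref{first}), and it contributes $1-T$. This agrees with the theorem: $P_1=P_{1,0}$ has degree $n^2-1-(n+1)(n-1)=0$, and the first two factors of $Q_1(T)$ telescope to $1-T$.

If $d\geq2$, Propositions \ref{invariants} and \ref{bad} and the trace formula on $\PP^1$ show that the second sum is
$$
-\sum_bc_b\Tr(F|H^1(\PP^1,j_*\cG_{d-b,b}))+\delta\,(1+q)q^{w/2}-\tau(\infty)+\kappa\,\#S(\Fq),
$$
where
$$
\delta=\sum_bc_b\delta_{d-b,b}=\begin{cases}
c_0+c_1=1&\text{if $n$ is odd and $d$ is even},\\
c_d+c_{d-1}=-1&\text{if $n,d$ are even and $d\leq n$},\\
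0&\text{otherwise}.
\end{cases}
$$
Over $\mathbb F_{q^k}$ the same holds with $F$, $q$, $\epsilon$ replaced by their $k$-th powers. The $H^1$ terms contribute $P_d(T)$. The sum over $i$ in $\tau(\infty)$ contributes the first product in $Q_d(T)$. The remaining terms contribute $A_d(T)$.
\end{proof}

\section{Comparison with the earlier formulas}

Our statement differs from the arXiv version of \cite{RW} in four places.
\begin{enumerate}
\item The factors involving $C$ are absent there. They arise because $V_{a,b}^{I_t}$ can be larger than $\Sym^a(V^{I_t})\otimes\wedge^b(V^{I_t})$.
\item For even $n$ and $d$, the factor $(1-q^{w/2}T)(1-q^{w/2+1}T)$ is included there without the condition $d\leq n$.
\item For even $n$, the factor $A_1(T)$ is absent there.
\item In \cite[Corollary 3.6]{RW}, the coefficient $\binom{n-1+a}{n-2}$ should be $\binom{n-2+a}{n-2}$. As printed, it gives $\dim V^{I_t}=2n-3$ for $(a,b)=(0,1)$, which exceeds $\dim V$ when $n\geq4$.
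\end{enumerate}

For a counterexample, take $n=d=2$ and $q=4$. Then $P_2(T)$ is a quadratic polynomial of weight $3$, and the formula of \cite{RW} would imply $|N_2(1)-73|\leq16$. For each $\lambda\in\mathbb F_4^*$, the curve $X_\lambda$ is a split nodal cubic with three smooth rational points removed, so it has $13$ points over $\mathbb F_{16}$. The substitution $x_2=ux_1$ turns $X_0$ into $x_1^3(u^2+u)=1$. The only non-zero cube of absolute trace zero in $\mathbb F_{16}$ is $1$, so $X_0$ has $6$ points there. Hence $N_2(1)=45$, which violates the inequality. Theorem \ref{main} gives
$$Z_2(T)^{-1}=P_2(T)\,\frac{(1-T)(1-16T)(1-64T)}{(1-4T)^5},$$
and the value $45$ corresponds to $P_2(T)=(1+8T)^2$.

The need for a factor from the singular fibres was already recognized in a revised statement recorded in \cite[\S4]{W2}. That statement assumes $q\equiv1\pmod{n+1}$ and leaves the factor as a quotient of local $L$-factors, which Proposition \ref{bad} evaluates. It then agrees with Theorem \ref{main} for odd $n$. For even $n$ and $d\geq2$, it still omits the condition $d\leq n$, and it has an extra factor $1-q^{d(n-2)/2+1}T$. In the example it would imply $|N_2(1)-65|\leq16$, which also fails.

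\begin{thebibliography}{99}

\bibitem{BH} Beukers, F. and Heckman, G. \emph{Monodromy for the hypergeometric function ${}_nF_{n-1}$.} Invent. Math. \textbf{95} (1989), 325--354.

\bibitem{D1} Deligne, P. \emph{La conjecture de Weil I.} Publ. Math. IHES \textbf{43} (1974), 273--307.

\bibitem{D2} Deligne, P. \emph{La conjecture de Weil II.} Publ. Math. IHES \textbf{52} (1980), 137--252.

\bibitem{D3} Deligne, P. \emph{Applications de la formule des traces aux sommes trigonom\'etriques.} In Cohomologie \'Etale (SGA $4\frac12$), Lecture Notes in Math. 569, Springer (1977), 168--232.

\bibitem{SGA} Deligne, P. and Katz, N. \emph{Groupes de Monodromie en G\'eom\'etrie Alg\'ebrique (SGA 7 II).} Lecture Notes in Math. 340, Springer (1973).

\bibitem{FW} Fu, L. and Wan, D. \emph{Moment $L$-functions, partial $L$-functions and partial exponential sums.} Math. Ann. \textbf{328} (2004), 193--228.

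\bibitem{GW} Goodman, R. and Wallach, N. \emph{Symmetry, Representations, and Invariants.} Graduate Texts in Math. 255, Springer (2009).

\bibitem{HST} Harris, M., Shepherd-Barron, N. and Taylor, R. \emph{A family of Calabi-Yau varieties and potential automorphy.} Ann. of Math. \textbf{171} (2010), 779--813.

\bibitem{K1} Katz, N. \emph{Gauss Sums, Kloosterman Sums, and Monodromy Groups.} Ann. of Math. Studies 116, Princeton University Press (1988).

\bibitem{K2} Katz, N. \emph{Another look at the Dwork family.} In Algebra, Arithmetic, and Geometry, Vol. II, Progr. Math. 270, Birkh\"auser (2009), 89--126.

\bibitem{RW} Rojas-Le\'on, A. and Wan, D. \emph{Moment zeta functions for toric Calabi-Yau hypersurfaces.} arXiv:math/0702679; journal version in Commun. Number Theory Phys. \textbf{1} (2007), 539--578. All our references are to the arXiv version.

\bibitem{W1} Wan, D. \emph{Dwork's conjecture on unit root zeta functions.} Ann. of Math. \textbf{150} (1999), 867--927.

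\bibitem{W2} Wan, D. \emph{Lectures on zeta functions over finite fields.} arXiv:0711.3651 (2007).

\end{thebibliography}
\end{document}
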